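\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\bP{\mathbb{P}}\def\E{\mathbb{E}}
\def\hE{\hat{\mathbb{E}}}\def\bE{\mathbf{E}}\def\vep{\varepsilon}
\def\cT{\mathcal{T}}\def\cD{\mathcal{D}}\def\dd{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title{Precise tail estimates for the gap between the two leaders of a branching random walk and of the planar Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the probability that the two rightmost particles of a branching random walk are more than $a$ apart, in the large time limit. For light-tailed reproduction laws which allow a single child, it is equivalent to $Ca^{3(\kappa-1)/2}e^{-\kappa a}$, where $\kappa$ is an explicit Cram\'er exponent. Such an estimate was known for branching Brownian motion. For the Gaussian walk on a regular tree the tail is Gaussian, and we find its exact rate and a second term of order $\sqrt a$. For the two-dimensional discrete Gaussian free field the tail is equivalent to $Ca^{-4}e^{-a^2/2}$, which answers a question of Ding and Zeitouni.
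\end{abstract}

\section{Introduction}
A branching random walk starts from one particle at the origin. In each generation, every particle is replaced by its children, whose displacements form an independent copy of a fixed point process on $\R$. Let $V(u)$ be the position of a particle $u$, let $|u|$ be its generation, and let $M_n:=\max_{|u|=n}V(u)$, with $\max\varnothing=-\infty$. This article is about the gap $G_n$ between the two largest positions of generation $n$, counted with multiplicity. We put $G_n=0$ if that generation is empty and $G_n=\infty$ if it has one particle.

A\"id\'ekon \cite{aidekon} proved that the centred maximum converges in law, and Madaule \cite{madaule} proved the convergence of the extremal process. For branching Brownian motion, the latter result is due to A\"id\'ekon et al.\ \cite{abbs} and Arguin et al.\ \cite{abk}. The limit is a decorated Poisson process. The tail of the gap depends on the decoration, and cannot be read from these convergence theorems.

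For standard binary branching Brownian motion, Brunet and Derrida \cite{bd} predicted that the tail of the limiting gap has exponential rate $2+\sqrt2$. Cortines, Hartung and Louidor \cite{chl} proved this. Berestycki et al.\ \cite{bbgmrr} then obtained the equivalent $Ca^{3\sqrt2/2}e^{-(2+\sqrt2)a}$, and its analogue for other offspring laws, by analysing the linearized Fisher--KPP equation. To our knowledge, even the logarithmic order of the tail was not known for light-tailed branching random walks in discrete time.

For the two-dimensional discrete Gaussian free field, Ding and Zeitouni \cite[Theorem 1.3]{dz} showed that the tail of the gap lies between $ce^{-Ca^2}$ and $Ce^{-ca^2}$. They left open whether a precise Gaussian estimate holds.

We treat both models. Let us first fix the notation for the branching random walk. Let $N$ be the number of children of the root, $q$ the extinction probability, and
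\[\psi(s):=\log\E\Big(\sum_{|u|=1}e^{sV(u)}\Big).\]
We work in the boundary case
\begin{equation}\label{as1}
\psi(0)>0,\qquad \psi(1)=\psi'(1)=0.
\end{equation}
If a supercritical walk satisfies $\theta\psi'(\theta)=\psi(\theta)$ for some $\theta>0$, then $\theta V(u)-\psi(\theta)|u|$ satisfies (\ref{as1}), and this change multiplies the gap by $\theta$. We require that
\begin{equation}\label{as2}
\E(N^{1+\delta})<\infty\quad\text{and}\quad\psi<\infty\text{ on }[-\delta,1+\delta]\quad\text{for some }\delta>0,
\end{equation}
and that the walk is non-lattice:
\begin{equation}\label{as3}
\bP(V(u)\in x+y\Z\text{ for all }|u|=1)<1\quad\text{for all }x,y\in\R.
\end{equation}
Under these assumptions the limit
\[T(a):=\lim_{n\to\infty}\bP(G_n>a)\]
exists for every $a\ge0$, see Proposition \ref{limit}. To condition on survival, divide it by $1-q$.

With the convention $0^0=1$, define
\[\chi(s):=\E\Big(\sum_{|u|=1}q^{N-1}e^{sV(u)}\Big).\]
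This function is convex and $\chi(1)<1$. In our first theorem we assume that
\begin{equation}\label{as4}
\bP(N=1)>0,\qquad \chi(\kappa)=1\ \text{ and }\ \psi(\kappa+\delta)<\infty\quad\text{for some }\kappa>1,\ \delta>0,
\end{equation}
and that the probability measure $\nu:=\E(\sum_{|u|=1}q^{N-1}e^{\kappa V(u)}\delta_{V(u)})$ is non-arithmetic:
\begin{equation}\label{as5}
\nu(y\Z)<1\quad\text{for all }y\in\R.
\end{equation}
When $q>0$, (\ref{as5}) follows from (\ref{as3}).

\begin{theorem}\label{th1}
Assume (\ref{as1})--(\ref{as5}). There is a constant $C_\star\in(0,\infty)$, given in (\ref{const}), such that
\[T(a)\sim C_\star\, a^{\frac32(\kappa-1)}e^{-\kappa a},\qquad a\to\infty.\]
\end{theorem}

\begin{remark}
Suppose that the displacements are i.i.d., independent of $N$, and have all exponential moments. Given (\ref{as1})--(\ref{as3}), conditions (\ref{as4}) and (\ref{as5}) then reduce to $\bP(N=1)>0$. In this case $\kappa$ is the root larger than $1$ of $\psi(\kappa)=\log(\E N/f'(q))$, where $f$ is the generating function of $N$. Binary branching Brownian motion observed at integer times is also covered. There $\kappa=1+\sqrt2$, and we recover the two exponents of \cite{bbgmrr}.
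\end{remark}

The condition $\bP(N=1)>0$ matters, because without it the leader always has a sibling. Our second result concerns the standard example of this kind.

\begin{theorem}\label{th2}
Suppose that each particle has $b\ge2$ children, with independent standard Gaussian displacements. There is a continuous function $\Theta:\R\to(0,\infty)$ of period $2\log b$, given in (\ref{theta}), such that
\[\log T(a)=-\frac{c_b}{2}a^2-\Theta(\log a)\sqrt a+O(\log^3a),\qquad a\to\infty,\]
where $c_b:=(b-1)^2\sum_{j\ge2}(b^j-1)^{-1}$.
\end{theorem}

\begin{remark}
For the binary tree, $1+c_2=1.6066\ldots$ is the Erd\H os--Borwein constant. We do not decide whether $\Theta$ is constant.
\end{remark}

Now let $(h_x)$ be the discrete Gaussian free field on $\{0,\ldots,n\}^2$. It vanishes on the boundary, and its covariance is the Green function of simple random walk killed there. This is the normalization of \cite{dz}. Let $\Gamma_n$ be the gap between the two largest values of the field, counted with multiplicity.

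\begin{theorem}\label{th3}
There are a constant $c>0$ and positive numbers $C_n\to C_\infty\in(0,\infty)$, with $C_\infty$ given in (\ref{cinf}), such that uniformly in $n\ge4$ and $a\ge1$,
\[e^{a^2/2}\,\bP(\Gamma_n>a)=C_na^{-4}+O(a^{-5}+e^{-cn})\quad\text{and}\quad ca^{-4}\le e^{a^2/2}\,\bP(\Gamma_n>a)\le1.\]
In particular, $\bP(\Gamma_n>a)\sim C_\infty a^{-4}e^{-a^2/2}$ whenever $a,n\to\infty$ with $\log a=o(n)$.
\end{theorem}

For the first two theorems, we follow the ancestral line of the leader backward in time. This was done for branching Brownian motion in \cite{abbs,chl}, and for general reproduction laws, in the regime of upper large deviations of $M_n$, by Luo \cite{luo}. Here it produces a centred random walk which is penalized below a logarithmic curve. We express $T(a)$ through a space-time harmonic function of this walk, evaluated at $-a$.

In Theorem \ref{th1}, the walk climbs out of the penalized region in a time of order $a$, and the height of the curve at that time gives the power of $a$. This mechanism was identified for the Fisher--KPP equation in \cite{bbgmrr}. We establish it by a change of measure and renewal theory. In Theorems \ref{th2} and \ref{th3}, we shift the largest coordinate, as in \cite[Section 4.2]{dz}, and keep the resulting density exactly. The tail then becomes a Laplace transform of the field seen from its maximum.

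Section \ref{s2} contains the time reversal. In Section \ref{s3} we study the penalized walk and obtain the formula for $T(a)$. The three theorems are proved in Section \ref{s4}. The letters $c,C,\eta$ stand for positive constants whose values can vary.

\section{The spine read backward from the leader}\label{s2}
In this section and the next one we assume (\ref{as1})--(\ref{as3}).

\subsection{Marks}
A mark $\omega=(X,(\Delta_i)_{i<N})$ records the step of a distinguished child and its lead over each sibling. Its law is defined by
\[\hE F(\omega):=\E\Big(\sum_{|u|=1}e^{V(u)}F\big(V(u),(V(u)-V(v))_{|v|=1,v\ne u}\big)\Big).\]
The variable $X$ is centred and non-lattice, with variance $\sigma^2\in(0,\infty)$. Put $\zeta:=\log N+\max_{|v|=1}|V(v)|$. This is a function of the mark, and $|X|\le\zeta$, $|\Delta_i|\le2\zeta$. For $\eta$ small enough,
\begin{equation}\label{mom}
\hE(e^{\eta\zeta})<\infty,\qquad\text{and under (\ref{as4}),}\quad \hE(e^{(\kappa-1)X+\eta\zeta})<\infty.
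\end{equation}
Indeed, take the same $\delta$ in (\ref{as2}) and (\ref{as4}), and let $s\in\{1,\kappa\}$. By H\"older's inequality,
\[\sum_{|u|=1}e^{sV(u)}\le N^{\frac{\delta}{s+\delta}}\Big(\sum_{|u|=1}e^{(s+\delta)V(u)}\Big)^{\frac s{s+\delta}},\]
and the right-hand side belongs to $L^p$ for some $p>1$. The variable $e^{\eta\zeta}\le N^\eta(\sum_{|u|=1} e^{\delta|V(u)|})^{\eta/\delta}$ belongs to the dual space when $\eta$ is small.

Let $\phi_t$ be the centred Gaussian density of variance $t$, and let $S_n$ be a sum of $n$ independent copies of $X$. Stone's local limit theorem \cite{stone} states that for every $h>0$,
\begin{equation}\label{stone}
\sup_{x\in\R}\Big|\sigma\sqrt n\,\bP(S_n\in[x,x+h))-h\,\phi_1\Big(\frac{x}{\sigma\sqrt n}\Big)\Big|\to0.
\end{equation}

\subsection{Tails of the maximum}
Set
\[m_n:=-\tfrac32\log(n+1),\qquad\Phi_n(y):=\bP(M_n-m_n<y),\qquad q_n:=\bP(M_n=-\infty).\]
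We use two results of A\"id\'ekon \cite[Theorem 1.1 and Section 3.1]{aidekon}, whose integrability assumptions follow from (\ref{as2}):
\begin{equation}\label{aid}
\Phi_n(y)\to\Phi(y):=\E\exp(-Ze^{-y}),\qquad 1-\Phi_n(y)\le C(1+y)e^{-y}\quad(y\ge0).
\end{equation}
The convergence holds for all $y\in\R$, and $Z$ is a finite non-negative variable which is positive exactly on the survival event. Thus $\Phi$ is continuous, $\Phi<1$, $\Phi(-\infty)=q$, and the convergence is locally uniform. Fix $\bar q\in(q,1)$. Since $\Phi_n(-\infty)=q_n\le q$, there is $y_0>0$ such that
\begin{equation}\label{y0}
\Phi_n(-y_0)\le\bar q\quad\text{for all }n\ge0.
\end{equation}
The next bound is of a standard type; see \cite{ch} for much finer lower deviation estimates.

\begin{lemma}\label{left}
For all $n\ge0$ and $y\ge0$, we have $\Phi_n(-y)-q_n\le Ce^{-\eta y}$ and $q-q_n\le Ce^{-\eta n}$.
\end{lemma}
\begin{proof}
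Let $f_\ell$ be the $\ell$th iterate of the generating function $f$ of $N$. Since $f_\ell(\bar q)\to q$ and $f'(q)<1$, the chain rule gives $f_\ell'(\bar q)\le Ce^{-\eta\ell}$. Hence $q-q_n=f_n(q)-f_n(0)\le Ce^{-\eta n}$.

Let $y\ge2y_0$ and $\ell=\lfloor\vep y\rfloor$. For $\vep$ small, the probability that some particle of generation at most $\ell$ lies below $-y/2$ is at most
\[\sum_{j\le\ell}e^{j\psi(-\delta)-\delta y/2}\le Ce^{-\delta y/4}.\]
This settles the case $n\le\ell$. Suppose that $n>\ell$, that there is no such particle, and that $-\infty<M_n<m_n-y$. Then every subtree rooted in generation $\ell$ has maximal displacement less than $m_{n-\ell}-y_0$ after $n-\ell$ steps, and not all of them are extinct. This has probability $f_\ell(\Phi_{n-\ell}(-y_0))-f_\ell(q_{n-\ell})\le f_\ell'(\bar q)$.
\end{proof}

\subsection{Time reversal}
Define
\[d_j:=m_j-m_{j+1}\in\Big(0,\frac{3}{2(j+1)}\Big],\qquad w_j(y,\omega):=\prod_{i<N}\Phi_j(y+\Delta_i).\]
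Let $(\omega_j)$ be independent marks, with first coordinates $X_j$. Under $\bE_{k,y}$, we set
\[Y_k=y,\qquad Y_{j+1}=Y_j+X_j+d_j,\qquad W_{k,n}:=\prod_{j=k}^{n-1}w_j(Y_j,\omega_j).\]

Fix $0\le k\le n$ and $a\ge0$. Call a particle $u$ of generation $n-k$ \emph{$a$-dominant} if one of its descendants in generation $n$ exceeds by more than $a$ all particles of generation $n$ which do not descend from $u$. There is at most one such particle. For $k=0$, there is one if and only if $G_n>a$. Let $\cT_k$ denote the first $k$ generations of the branching random walk, and $\cT_k^u$ the same object rooted at $u$, with positions relative to $V(u)$.

The next lemma rests on the same reversal of the marks as \cite[Lemma 2.3]{luo}. Below, expressions containing $e^{M_k}$ are zero when $M_k=-\infty$.

\begin{lemma}\label{rev}
For non-negative measurable $F$ and $g$,
\begin{multline*}
\E\Big(\sum_{|u|=n-k}1_{\{u\text{ is $a$-dominant}\}}F(\cT_k^u)\,g(M_n-m_n-a)\Big)\\
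=(n+1)^{3/2}\,\E\Big(F(\cT_k)\,e^{M_k-a}\,\bE_{k,M_k-a-m_k}\big[e^{-Y_n}g(Y_n)W_{k,n}\big]\Big).
\end{multline*}
\end{lemma}
\begin{proof}
We use the spine decomposition \cite{lyons}. The sum over $u$ is replaced by a spine $\xi_0,\ldots,\xi_{n-k}=u$ with weight $e^{-V(u)}$. The reproductions along the spine are independent marks. The particle $u$ and the siblings of the spine start independent ordinary branching random walks.

For $k\le j<n$, let $\omega_j$ be the mark of the reproduction of $\xi_{n-j-1}$. Condition on $\cT_k^u$, write $x+a$ for its maximum in generation $k$, and put
\[Y_j:=x+V(u)-V(\xi_{n-j})-m_j.\]
Then $(Y_j)$ is the walk above, started from $x-m_k$. A sibling of $\xi_{n-j}$ with lead variable $\Delta_i$ has all its descendants in generation $n$ strictly below $V(u)+x$ with probability $\Phi_j(Y_j+\Delta_i)$. So, given the marks, $u$ is $a$-dominant with probability $W_{k,n}$. On that event $M_n-m_n-a=Y_n$. Finally, $e^{-V(u)}=(n+1)^{3/2}e^{x-Y_n}$.
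\end{proof}

\section{Limit estimates for the penalized walk}\label{s3}
We follow a scheme which is classical for walks killed at a boundary, see for instance \cite{dw}. We first construct a harmonic function, and then join two ends of the path by the local limit theorem. Since our killing is soft and depends on time, we prove all the estimates.

\subsection{One end of the path}
Fix $D\ge1$. An \emph{admissible walk} consists of a sign $\pm$, numbers $\mathsf d_j$ with $|\mathsf d_j|\le D/(j+1)$, and measurable weights $\mathsf w_j(y,\omega)\in[0,1]$, $j\ge0$, such that
\begin{equation}\label{adm}
\hE(1-\mathsf w_j(y,\omega))\le De^{-y/D}\quad(y\ge0),\qquad \hE\,\mathsf w_j(y,\omega)\le1-1/D\quad(y\le-D).
\end{equation}
For such data we write $Y_0=y$, $Y_{j+1}=Y_j\pm X_j+\mathsf d_j$ and $W_n=\prod_{j<n}\mathsf w_j(Y_j,\omega_j)$, with expectation $\bE_y$. Let
\[r_t(z):=\sqrt{2/\pi}\;t^{-3/2}ze^{-z^2/(2t)}1_{\{z>0\}}.\]

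\begin{lemma}\label{one}
There are $\lambda\in(0,1)$ and $C,y_1>0$, depending only on $D$ and the law of $X$, with the following properties. Put $K(y):=1+y_++e^{-\lambda y}$.
\begin{enumerate}[(i)]
\item For every admissible walk and $n\ge1$,
\[\bE_y[(1+e^{-\lambda Y_n})W_n]\le CK(y)n^{-1/2},\qquad \bE_y[|Y_n|W_n]\le CK(y).\]
\item The limit $H(y):=\lim_n\bE_y[Y_nW_n]$ exists, and $|H(y)-\bE_y[Y_nW_n]|\le CK(y)n^{-1/2}$. Moreover $0\le H\le CK$, and $H(y)\ge1$ for $y\ge y_1$.
\item Fix $y$. Let the admissible walk depend on $n$, and suppose that its value $H(y)$ converges to a number $H$. Then the measures $\sigma\sqrt n\,\bE_y[W_n;\,Y_n/(\sigma\sqrt n)\in\cdot\,]$ converge weakly to $Hr_1(z)\dd z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p_n:=\bE_yW_n$, $\bar p_n:=\bE_y[e^{-\lambda Y_n}W_n]$ and $h_n:=\bE_y[Y_nW_n]$.

\emph{Step 1: the sum of the $\bar p_n$.} Choose a $C^3$ function $\Psi_0\ge1/2$ which equals $2-e^{-t}$ for $t\ge0$ and $e^{-t}$ for $t\le-1$. Its first three derivatives are $O(e^{-t})$. Put $t=\lambda(y+D)$ and $\Psi(y):=\Psi_0(t)$. For small $\lambda$, Taylor's formula, (\ref{mom}) and (\ref{adm}) give
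\[\hE[\mathsf w_j(y,\omega)\Psi(y\pm X+\mathsf d_j)]-\Psi(y)\le
\begin{cases}e^{-t}(\lambda|\mathsf d_j|-\lambda^2\sigma^2/2+C\lambda^3),&t\ge0,\\ -\Psi(y)/D+C\lambda e^{-t},&t<0,\end{cases}\]
with $C$ independent of $\lambda$. Fix $\lambda\le1/(2D)$ small, and then $j_0$ large. For $j\ge j_0$ the right-hand side is at most $-ce^{-\lambda y}$. Summing over $j$, we get
\[\sum_{j\ge\ell}\bar p_j\le C(p_\ell+\bar p_\ell),\qquad\ell\ge j_0.\]
Since $\bar p_j\le Ce^{-\lambda y}$ for $j\le j_0$, this proves the first inequality in
\begin{equation}\label{pbar}
\sum_{j\ge0}\bar p_j\le C(1+e^{-\lambda y}),\qquad\sum_{j\ge n}\bar p_j\le C\big(p_{\lfloor n/2\rfloor}+K(y)/n\big).
\end{equation}
For the second, use the first to choose $\ell\in[n/2,n]$ with $\bar p_\ell\le CK(y)/n$.

\emph{Step 2: proof of (i) and (ii).} For all $y\in\R$,
\begin{equation}\label{kill}
\hE[(1-\mathsf w_j(y,\omega))\,|y\pm X+\mathsf d_j|]\le Ce^{-\lambda y}.
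\end{equation}
For $y\ge0$ this follows from (\ref{adm}) and the Cauchy--Schwarz inequality, and for $y<0$ it is trivial. Since $X$ is centred, we obtain
\begin{equation}\label{inc}
|h_{j+1}-h_j|\le\frac{Dp_j}{j+1}+C\bar p_j,\qquad \bE_y[|Y_n|W_n]\le h_n+2\bar p_n/\lambda.
\end{equation}
The central limit theorem, applied to the steps after time $\lfloor n/2\rfloor$, gives for each $\vep>0$
\begin{equation}\label{conc}
\bE_y[W_n;|Y_n|\le\vep\sqrt n]\le(C\vep+o(1))\,p_{\lfloor n/2\rfloor},
\end{equation}
where $o(1)$ depends only on the law of $X$. Fixing $\vep$ small, we have for all large $n$
\[p_n\le\tfrac14p_{\lfloor n/2\rfloor}+Cn^{-1/2}\bE_y[|Y_n|W_n].\]
Let $\pi_n:=\max_{1\le j\le n}\sqrt j\,p_j$ and $\ell\ge2$. In (\ref{inc}), use $p_j\le1$ for $j\le\ell$ and $p_j\le\pi_n/\sqrt j$ for $\ell<j\le n$. This yields
\[\pi_n\le\tfrac12\pi_n+C\big(K(y)+\log\ell+\ell^{-1/2}\pi_n\big).\]
Taking $\ell$ to be a large constant, we find $\pi_n\le CK(y)$.

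Now (i), the convergence of $h_n$, its rate and the bound $H\le CK$ follow from (\ref{pbar}) and (\ref{inc}). We have $H\ge0$ because $h_n\ge-\bar p_n/\lambda$. For $y\ge0$, we have $p_j\le\min\{1,C(1+y)/\sqrt j\}$, so (\ref{pbar}) and (\ref{inc}) give $H(y)\ge y-C\log(2+y)$. This proves (ii).

\emph{Step 3: proof of (iii).} Fix $\xi\in\R$. Put $t=\xi/(\sigma\sqrt n)$ and $s_j:=\bE_y[\sin(tY_j)W_j]$. By Taylor's formula and (\ref{kill}),
\[s_{j+1}=\Big(1-\frac{\sigma^2t^2}{2}\Big)s_j+O\Big(|t|^3p_j+\frac{|t|p_j}{j+1}+|t|\bar p_j\Big).\]
For fixed $\ell$, we have $s_\ell=th_\ell+O_\ell(|t|^3)$. Iterating from $\ell$ to $n$ gives
\[\sigma\sqrt n\,s_n=\xi e^{-\xi^2/2}h_\ell+O(\ell^{-1/2})+o(1).\]
By (ii), $\sigma\sqrt n\,s_n$ therefore converges to $H\xi e^{-\xi^2/2}=H\int\sin(\xi z)r_1(z)\dd z$.

By (i), the measures in (iii) have bounded masses and bounded first absolute moments, so they are tight. Their limit points give no mass to $(-\infty,0)$, by the bound on $\bar p_n$, and no mass to $\{0\}$, by (\ref{conc}). A finite measure on $(0,\infty)$ is determined by its sine transform, which proves (iii).
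\end{proof}

The uniform rate in (ii) has the following consequence. Suppose that along a sequence of admissible walks with the same sign, each $\mathsf d_j$ converges, and each $\mathsf w_j(\cdot,\omega)$ converges locally uniformly to a continuous function. Then the functions $H$ converge locally uniformly to the function $H$ of the limiting walk, which is continuous. Indeed, this holds for $y\mapsto\bE_y[Y_\ell W_\ell]$ with $\ell$ fixed, by dominated convergence.

We return to the weights $w_j$. Let $x$ be any function of the mark with $|x|\le\zeta+2$. By (\ref{aid}),
\[1-w_j(y+x,\omega)\le\min\{1,Ce^{3\zeta-y/2}\}.\]
By (\ref{y0}), $w_j(y+x,\omega)\le\bar q$ if $N\ge2$ and $y+3\zeta+2\le-y_0$. In view of (\ref{mom}), the weights $w_j(y+x,\omega)$ satisfy (\ref{adm}), with a constant $D\ge2$ independent of $j$ and $x$.

In particular, the walk under $\bE_{k,y}$ is admissible for every $k$, after a shift of time. Let
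\[H_k(y):=\lim_{n\to\infty}\bE_{k,y}[Y_nW_{k,n}].\]
The Markov property and dominated convergence give
\begin{equation}\label{harm}
H_k(y)=\hE[w_k(y,\omega)H_{k+1}(y+X+d_k)].
\end{equation}
Put $w_\infty(y,\omega):=\prod_i\Phi(y+\Delta_i)$. Let $H_\infty$ be the function associated with steps $X$, no drift, and weights $w_\infty(y,\omega)$. Let $\check H$ be the one associated with steps $-X$, no drift, and weights $w_\infty(y-X,\omega)$. Both are continuous, and
\begin{equation}\label{Hconv}
H_k\to H_\infty\quad\text{locally uniformly as }k\to\infty.
\end{equation}

\subsection{Both ends of the path}
\begin{lemma}\label{two}
Let $g\ge0$ be continuous with compact support. For $n\ge1$, $k\le n/2$ and $y\in\R$,
\begin{equation}\label{ub}
\bE_{k,y}[g(Y_n)W_{k,n}]\le C_gK(y)n^{-3/2}.
\end{equation}
For fixed $k$ and $y$,
\[\lim_{n\to\infty}n^{3/2}\,\bE_{k,y}[g(Y_n)W_{k,n}]=\sqrt{2/\pi}\,\sigma^{-3}H_k(y)\int_\R g(z)\check H(z)\dd z.\]
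\end{lemma}
\begin{proof}
Let $g$ vanish outside $(-L,L)$. Split the steps into the first $\ell$, the last $\ell$, and a middle block. Let $W'$ and $W''$ be the products of the weights over the first and the middle block. For $z\in\R$, put
\[\check Y_i^z:=z-\sum_{j=n-i}^{n-1}(X_j+d_j),\qquad\check W(z):=\prod_{i=0}^{\ell-1}w_{n-1-i}(\check Y^z_{i+1},\omega_{n-1-i}).\]
Then $W_{k,n}=W'W''\check W(Y_n)$. The function $\check W$ is non-decreasing and depends only on the marks of the last block. The pair $(\check Y^z,\check W(z))$ describes the first $\ell$ steps of an admissible walk, which we extend using the data of $\check H$. As $n,\ell\to\infty$, its data converge to those of $\check H$.

For (\ref{ub}) we may assume $n\ge6$. Take $\ell=\lfloor n/6\rfloor$ and bound the integrand by $\|g\|_\infty W'\check W(L)1_{\{|Y_n|\le L\}}$. Then apply (\ref{stone}) to the middle block and Lemma \ref{one}(i) to the other two.

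For the limit, take $\vep\in(0,1/2)$, $t=(1-\vep)/2$ and $\ell=\lfloor tn\rfloor$. The total drift in the middle block is bounded. Put
\[U:=Y_{k+\ell}/(\sigma\sqrt n),\qquad\check U:=\check Y^0_\ell/(\sigma\sqrt n).\]
Condition on the two outer blocks. By (\ref{stone}), the conditional expectation of $\sigma\sqrt n\,g(Y_n)\check W(Y_n)$ is
\[\phi_\vep(U-\check U)\int g(z)\check W(z)\dd z+o(1)\check W(L),\]
with $o(1)$ uniform in the conditioning. Indeed, by monotonicity, the upper and lower Riemann sums of $g\check W$ on $[-L,L]$ differ by at most $\check W(L)$ times a deterministic quantity which vanishes with the mesh. Multiply by $W'$ and apply Lemma \ref{one}(i) and (iii) to the two independent outer blocks. With dominated convergence in $z$, we get
\[\sigma^3n^{3/2}\,\bE_{k,y}[W'g(Y_n)\check W(Y_n)]\to H_k(y)\int g\check H\ \iint r_t(x)r_t(x')\phi_\vep(x-x')\dd x\dd x'.\]
As $\vep\to0$, the double integral tends to $\int r_{1/2}^2=\sqrt{2/\pi}$. It remains to prove that
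\begin{equation}\label{mid}
\limsup_{n\to\infty}n^{3/2}\,\bE_{k,y}[W'(1-W'')\check W(L);|Y_n|\le L]\le C\vep^{1/6},
\end{equation}
with $C$ independent of $\vep$.

On $\{U\wedge\check U\le\vep^{1/6}\}$, bound $1-W''$ by $1$. The computation above bounds the contribution of this event by a constant times the double integral restricted to $\{x\wedge x'\le\vep^{1/6}\}$. This is $O(\vep^{1/3})$.

On the complementary event, condition again on the outer blocks, and put $\rho:=\vep^{1/6}\sigma\sqrt n$. When $|Y_n|\le L$, both ends of the middle block lie above $\rho-L$. By (\ref{adm}), the paths which stay above $\rho/2$ in this block contribute at most $nDe^{-\rho/(2D)}$ to the conditional expectation of $1-W''$. For any other path, in one half of the block, some partial sum of the $X_j$ counted from the outer end exceeds $\rho/3$ in modulus. By Kolmogorov's inequality this has probability at most $C\vep^{2/3}$. Given that half, (\ref{stone}) applied to the other half bounds the probability of $|Y_n|\le L$ by $C(\vep n)^{-1/2}$. So the conditional expectation is at most $C\vep^{1/6}n^{-1/2}$ for large $n$. As $\bE_{k,y}[W'\check W(L)]\le C/n$, this proves (\ref{mid}).
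\end{proof}

\begin{proposition}\label{limit}
The constant $A:=\sqrt{2/\pi}\,\sigma^{-3}\int_\R e^{-z}\check H(z)\dd z$ belongs to $(0,\infty)$. For all $k\ge0$, $a\ge0$ and bounded measurable $F\ge0$,
\[\lim_{n\to\infty}\E\Big(\sum_{|u|=n-k}1_{\{u\text{ is $a$-dominant}\}}F(\cT_k^u)\Big)=A\,\E\big(F(\cT_k)e^{M_k-a}H_k(M_k-a-m_k)\big).\]
In particular,
\begin{equation}\label{T}
T(a)=Ae^{-a}H_0(-a).
\end{equation}
\end{proposition}
\begin{proof}
Insert a factor $g(M_n-m_n-a)$, where $0\le g\le1$ is continuous with compact support. The variable $e^{M_k}K(M_k-a-m_k)$ is integrable by (\ref{as2}). Lemmas \ref{rev} and \ref{two} and dominated convergence give the stated limit, with $e^{-z}g(z)$ in place of $e^{-z}$ in the definition of $A$.

Now let $g$ increase to $1$. The left-hand side converges uniformly in $n$, by (\ref{aid}) and Lemma \ref{left}, and the right-hand side converges monotonically. We have $A>0$ by Lemma \ref{one}(ii). To see that $A<\infty$, take $F=1$, $a=0$, and $k$ so large that $\Phi_k(y_1)<1$. The left-hand side is then at most $1$, and the expectation on the right is positive.
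\end{proof}

\section{Proof of the main results}\label{s4}
\subsection{Proof of Theorem \ref{th1}}
Assume (\ref{as1})--(\ref{as5}). Put
\[\gamma:=\kappa-1,\qquad\beta:=3\gamma/2,\qquad J_k(y):=(k+1)^\beta e^{-\gamma y}H_k(y).\]
By (\ref{T}), $T(a)=Ae^{-\kappa a}J_0(-a)$. Since $e^{\gamma d_k}=(\frac{k+2}{k+1})^\beta$, equation (\ref{harm}) becomes
\[J_k(y)=\int J_{k+1}(y+x+d_k)\,Q_{k,y}(\mathrm dx),\qquad Q_{k,y}(\mathrm dx):=\hE[w_k(y,\omega)e^{\gamma X};X\in\mathrm dx].\]
We compare $Q_{k,y}$ with
\[\nu_k(\mathrm dx):=\hE[q_k^{N-1}e^{\gamma X};X\in\mathrm dx],\qquad\chi_k:=\nu_k(\R).\]
We have $\nu_k\le\nu$, and $\chi_k\ge\chi_0>0$ because $\bP(N=1)>0$. Since $\sup_{j\ge1}j\bar q^{\,j-1}<\infty$, we also have $1-\chi_k\le C(q-q_k)$, which is summable by Lemma \ref{left}. Hence
\[\Pi_k:=\prod_{j<k}\chi_j\ \downarrow\ \Pi>0.\]
The mean of $\nu$ is $v:=\chi'(\kappa)$, which is positive by convexity.

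The measure $R_{k,y}:=Q_{k,y}-\nu_k$ is non-negative. There is $\eta>0$, fixed in this subsection, such that
\begin{equation}\label{R}
\int e^{\eta|x|}R_{k,y}(\mathrm dx)\le Ce^{\eta y},\qquad k\ge0,\ y\le0.
\end{equation}
Indeed, if $|y|\ge2y_0$ and $\zeta\le|y|/4$, all factors of $w_k(y,\omega)$ lie in $[q_k,\Phi_k(y/2)]\subset[0,\bar q]$. Then $w_k(y,\omega)-q_k^{N-1}\le C(\Phi_k(y/2)-q_k)$, and Lemma \ref{left} applies. The other cases are covered by (\ref{mom}).

Since $v>0$, we can fix $\alpha\in(0,\eta)$ and $\rho<1$ such that
\begin{equation}\label{alpha}
\int e^{-\alpha x}\nu(\mathrm dx)<\rho,\qquad\int e^{\alpha x}\nu(\mathrm dx)>1.
\end{equation}

For $L\in\R$, let $\tau$ be the first time at which $Y_j>-L$. Iterate (\ref{harm}) up to time $\tau\wedge n$. The term on $\{\tau>n\}$ is at most $C_L\bE_{k,y}[e^{-\lambda Y_n}W_{k,n}]$, which tends to $0$ by Lemma \ref{one}. Therefore
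\begin{equation}\label{stop}
J_k(y)=\int J_\tau(Y_\tau)\dd\mathbf Q_{k,y}.
\end{equation}
Here $\mathbf Q_{k,y}$ is the measure on finite paths, started from $Y_k=y$ and stopped at $\tau$, in which the step $X_j$ has weight $Q_{j,Y_j}(\mathrm dx)$.

\begin{lemma}\label{apriori}
For all $k\ge0$ and $y\in\R$, we have $J_k(y)\le C(k+1+|y|)^\beta$.
\end{lemma}
\begin{proof}
The function $F(y):=2-e^{\alpha(y\wedge0)}$ is non-increasing, with values in $[1,2]$. By (\ref{R}) and (\ref{alpha}), we can fix $L>0$ so large that for all $k$ and all $y\le-L$,
\[\int e^{-\alpha x}Q_{k,y}(\mathrm dx)\le\rho\]
and
\[\int F(y+x+d_k)\,Q_{k,y}(\mathrm dx)\le2-e^{\alpha y}\int e^{\alpha(x\wedge|y|)}\nu(\mathrm dx)+Ce^{\eta y}\le F(y).\]
The second inequality shows that $\mathbf Q_{k,y}$ has total mass at most $2$. The first shows that the paths of $t$ steps which stay in $(-\infty,-L]$ have total weight at most $e^{\alpha|y|}\rho^t$. Together they give
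\[\mathbf Q_{k,y}(\tau>k+t)\le2\min\{1,e^{\alpha|y|}\rho^t\}.\]
For $z>-L$ we have $J_j(z)\le C(j+1)^\beta$, by Lemma \ref{one}(ii). The result now follows from (\ref{stop}).
\end{proof}

Under $\bP^\circ$, let $X_0,X_1,\ldots$ be independent with laws $\nu_k/\chi_k$. Under $\bP^\nu$, let them be i.i.d.\ with law $\nu$. In both cases put
\[S_k:=X_0+\cdots+X_{k-1},\qquad Y_k:=-a+S_k+\tfrac32\log(k+1).\]
On events depending on the first $k$ steps, $\Pi_k\bP^\circ\le\bP^\nu$. In (\ref{stop}), write each $Q_{j,Y_j}$ as $\nu_j+R_{j,Y_j}$, and decompose according to the first step which uses $R$. For $a>L$ this gives $J_0(-a)=I_1(a,L)+I_2(a,L)$, where
\begin{align*}
I_1(a,L)&:=\E^\circ[\Pi_\tau J_\tau(Y_\tau)],\\
I_2(a,L)&:=\sum_{k\ge0}\Pi_k\,\E^\circ\Big[1_{\{\tau>k\}}\int J_{k+1}(Y_k+x+d_k)R_{k,Y_k}(\mathrm dx)\Big].
\end{align*}

A random walk with non-arithmetic steps of positive finite mean has an overshoot over the level $x$ which converges in law, as $x\to\infty$, to an absolutely continuous positive variable \cite[Chapter 3]{gut}. Let $O$ denote this limit for the step law $\nu$. The next proof is the usual argument of nonlinear renewal theory \cite{woodroofe}.

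\begin{lemma}\label{I1}
For every $L\in\R$,
\[\lim_{a\to\infty}a^{-\beta}I_1(a,L)=c(L):=\Pi v^{-\beta}\,\E\big[e^{-\gamma(O-L)}H_\infty(O-L)\big]<\infty.\]
\end{lemma}
\begin{proof}
The total variation distances between $\nu_k/\chi_k$ and $\nu$ are summable. We can thus couple, independently for each $k$, the steps under $\bP^\circ$ with steps of law $\nu$, so that they agree for all large $k$. In particular $S_k/k\to v$ and $\tau/a\to1/v$ almost surely. Let $t(x):=\inf\{k:S_k>x\}$. Conditioning on a large fixed number of initial steps, we see that $S_{t(x)}-x$ converges in law to $O$ under $\bP^\circ$ too.

Put $x_a:=a-L-\frac32\log(a/v)$, so that
\[Y_k+L=S_k-x_a+\tfrac32\log\big((k+1)v/a\big).\]
Fix $\vep>0$. The three times $\tau$ and $t(x_a\pm\vep)$ are equivalent to $a/v$, so the logarithm tends to $0$ at each of them. Hence $t(x_a-\vep)\le\tau\le t(x_a+\vep)$ with probability tending to $1$. The two bounds coincide unless the overshoot over $x_a-\vep$ is at most $2\vep$. Letting $\vep\to0$, we find that $\bP^\circ(\tau=t(x_a))\to1$, and that $Y_\tau+L$ converges in law to $O$.

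By (\ref{alpha}), $\bP^\circ(\tau>k)\le C_Le^{\alpha a}\rho^k$, so $((\tau+1)/a)^\beta$ is uniformly integrable. The functions $e^{-\gamma z}H_k(z)$ are uniformly bounded on $[-L,\infty)$. We conclude with (\ref{Hconv}).
\end{proof}

\begin{lemma}\label{I2}
For $L\ge0$, we have $\limsup_{a\to\infty}a^{-\beta}I_2(a,L)\le Ce^{-\eta L/2}$, with $C$ independent of $L$.
\end{lemma}
\begin{proof}
By Lemma \ref{apriori} and (\ref{R}),
\[I_2(a,L)\le C\sum_{k\ge0}(k+1)^\beta\,\E^\nu[e^{\eta Y_k/2};Y_k\le-L].\]
Since $\bP^\nu(Y_k\le0)\le e^{\alpha a}\rho^k$, the terms with $k>Ba$ have a sum tending to $0$ if $B$ is a large constant. Since $d_k\ge0$, the expected number of visits of $Y$ to any interval of length $1$ is at most $\sum_j\bP^\nu(S_j\le1)<\infty$. So the terms with $k\le Ba$ contribute at most $Ca^\beta e^{-\eta L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For every $L\ge0$, the lower and upper limits of $a^{-\beta}J_0(-a)$ lie in $[c(L),c(L)+Ce^{-\eta L/2}]$. They are therefore finite and equal. As $I_2\ge0$ for every real $L$, their common value is at least $c(-y_1)$, which is positive by Lemma \ref{one}(ii). The theorem follows, with
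\begin{equation}\label{const}
C_\star=A\,\Pi\,v^{-\beta}\lim_{L\to\infty}\E\big[e^{-\gamma(O-L)}H_\infty(O-L)\big].
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Let $h$ be a centred Gaussian vector with inverse covariance matrix $\mathsf Q$, and let $\mathbf 1_x$ be a coordinate vector. Comparing the densities at $h$ and $h+a\mathbf 1_x$, we get for every Borel set $B$
\begin{equation}\label{shift}
\bP(h-a\mathbf 1_x\in B)=e^{-\mathsf Q_{xx}a^2/2}\,\E[e^{-a(\mathsf Qh)_x};h\in B].
\end{equation}
We shall take for $B$ the set where the coordinate $x$ is the strict maximum, and sum over $x$.

In this subsection $V$ is the Gaussian walk of Theorem \ref{th2}, and $\theta:=\sqrt{2\log b}$. The walk $\theta V(u)-\theta^2|u|$ satisfies (\ref{as1})--(\ref{as3}), and its maximum is $\tilde M_k:=\theta M_k-\theta^2k$. Let $\cT_k^*$ be the subtree of height $k$ which contains the leader of generation $n$. There are almost surely no ties, so Proposition \ref{limit} with $a=0$ reads
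\begin{equation}\label{dens}
\lim_{n\to\infty}\E F(\cT_k^*)=\E[\Upsilon_kF(\cT_k)],\qquad\Upsilon_k:=Ae^{\tilde M_k}H_k(\tilde M_k-m_k)\le e^{C(1+k+|M_k|)}.
\end{equation}
Define
\[\cD_k:=\sum_{|u|=k}(M_k-V(u)),\qquad\Lambda_j:=\frac{b^j-1}{b-1},\qquad\alpha_j:=\frac1{\Lambda_j\Lambda_{j+1}},\]
and let $\cD_k^*$ be the value of $\cD_k$ for the tree $\cT_k^*$.

\begin{lemma}\label{trunc}
Let $r:=\lceil4\log_ba\rceil$ and $E(a):=\E[\Upsilon_r\exp(-a\sum_{j=1}^r\alpha_j\cD_j^*)]$, where the stars refer to the leader of generation $r$. For $a$ large enough,
\[e^{-1}(E(a)-e^{-a})\le e^{c_ba^2/2}\,T(a)\le E(a).\]
\end{lemma}
\begin{proof}
Let $P_j$ be the projection which averages a function on generation $n$ over the particles with the same ancestor in generation $n-j$. The covariance matrix of $(V(u))_{|u|=n}$ is $\sum_{j<n}b^jP_j$. It has eigenvalue $\Lambda_j$ on the range of $P_{j-1}-P_j$ for $1\le j\le n$, and $\Lambda_n$ on the constants. Its inverse is thus
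\[\mathsf Q=\sum_{j=1}^{n-1}\alpha_jb^j(I-P_j)+\Lambda_n^{-1}I.\]
All diagonal entries equal $(b-1)\sum_{j=2}^n\Lambda_j^{-1}+\Lambda_n^{-1}$, which tends to $c_b$. At the leader, $\mathsf QV$ takes the value $\sum_{j=1}^{n-1}\alpha_j\cD_j^*+M_n/\Lambda_n$.

Let $R_n:=\max_{|u|=n}|V(u)|$. Since $\E e^{R_n}\le e^{Cn}$, Jensen's inequality gives $\E e^{aR_n/\Lambda_n}\to1$. Hence $e^{-aM_n/\Lambda_n}\to1$ in $L^1$, and (\ref{shift}) yields
\[e^{c_ba^2/2}\,T(a)=\lim_{n\to\infty}\E\exp\Big(-a\sum_{j=1}^{n-1}\alpha_j\cD_j^*\Big).\]
The upper bound follows by dropping the terms $j>r$ and using (\ref{dens}).

For the lower bound, let $B_j:=\{R_j>b^{j/2}\}$, so that $\bP(B_j)\le2b^je^{-b^j/(2j)}$. Let $B_j^*$ be the same event for $\cT_j^*$. We have $\cD_j\le2b^jR_j$ and $\alpha_j\le Cb^{-2j}$. So if no $B_j^*$ with $r<j<n$ occurs, the dropped terms add up to at most $Cab^{-r/2}\le1$.

Let $0\le g\le1$ be continuous with compact support. For $j\le n/2$, Lemma \ref{rev}, (\ref{ub}) and the Cauchy--Schwarz inequality give
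\[\E[g(\tilde M_n-m_n);B_j^*]\le C_ge^{Cj}\bP(B_j)^{1/2}.\]
For $j>n/2$, we have $\bP(B_j^*)\le b^{n-j}\bP(B_j)\le b^j\bP(B_j)$. Both bounds are summable in $j$ and do not depend on $n$. We may thus take upper limits term by term using (\ref{dens}), and then let $g$ increase to $1$. For large $a$ we obtain
\[\limsup_{n\to\infty}\bP\Big(\bigcup_{r<j<n}B_j^*\Big)\le\sum_{j>r}\E[\Upsilon_j;B_j]\le\sum_{j>r}e^{Cj}\bP(B_j)^{1/2}\le e^{-a}.\qedhere\]
\end{proof}

For $t\ge0$, put $F_k(t):=-\log\E e^{-t\cD_k}$. Let $\bP_{k,t}$ be the law of $\cT_k$ biased by $e^{-t\cD_k}$.

\begin{lemma}\label{free}
We have $\bP_{k,t}(|M_k|\le C(k+1))\ge1/2$, uniformly in $k$ and $t$. The limit $\varphi(t):=\lim_kb^{-k}F_k(t)$ exists. It is concave, non-decreasing, and positive for $t>0$. Moreover,
\begin{equation}\label{phi}
0\le b^k\varphi(t)-F_k(t)\le C\log\big((k+2)(1+tb^k)\big),\qquad\varphi(t)\le C\min\{\log(2+t),t^{3/4}\}.
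\end{equation}
\end{lemma}
\begin{proof}
Write $M_k=\bar V_k+b^{-k}\cD_k$, where $\bar V_k$ is the mean position in generation $k$. The constants are eigenvectors of the covariance matrix, so $\bar V_k$ is independent of $\cD_k$. Under $\bP_{k,t}$ it is therefore still centred, with variance at most $1$. The bias decreases the mean of $\cD_k\ge0$, and $\E\cD_k=b^k\E M_k\le\theta kb^k$. The first claim follows from Markov's inequality.

Decomposing according to the children $u$ of the root, with superscripts referring to their subtrees, we have
\[\cD_{k+1}=\sum_{|u|=1}\cD_k^{u}+b^k\sum_{|u|=1}\big(M_{k+1}-V(u)-M_k^{u}\big).\]
The second sum is non-negative, so $F_{k+1}\ge bF_k$. Conversely, by the first claim, there is $x$ such that $\bP_{k,t}(M_k\in[x,x+1])\ge c/(k+1)$. Require for every child that
\[M_k^u\in[x,x+1]\quad\text{and}\quad V(u)+M_k^u\in[x,x+(1+tb^k)^{-1}].\]
The last condition places $V(u)$ in a subinterval of $[-1,1]$ of length $(1+tb^k)^{-1}$. On this event $t\cD_{k+1}\le t\sum_u\cD_k^u+b$. Hence
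\[0\le F_{k+1}(t)-bF_k(t)\le C\log\big((k+2)(1+tb^k)\big).\]
Summing gives the existence of $\varphi$ and the first part of (\ref{phi}). Each $F_k$ is concave and non-decreasing, and $\varphi(t)\ge F_1(t)/b>0$ for $t>0$. The choice $k=0$ gives $\varphi(t)\le C\log(2+t)$. For $0<t\le1$, choose $k=\lfloor\log_b(1/t)\rfloor$ and use $F_k(t)\le t\E\cD_k$. This gives $\varphi(t)\le Ct(1+\log(1/t))$, which completes (\ref{phi}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Fix a particle $u_0$ of generation $r$. By symmetry, $E(a)$ is $b^r$ times the same expectation restricted to the event that $u_0$ is the leader. For each $0\le k<r$, there are $b-1$ subtrees of height $k$ rooted at siblings $u$ of the ancestral line of $u_0$. Put $t_k:=a\sum_{j=k+1}^r\alpha_j$. When $u_0$ is the leader,
\begin{equation}\label{split}
a\sum_{j=1}^r\alpha_j\cD_j^*=\sum_{k=0}^{r-1}\sum_ut_k\big(\cD_k^u+b^k\delta_u\big),\qquad\delta_u:=V(u_0)-V(u)-M_k^u>0.
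\end{equation}
The variables $\cD_k^u$ and $V(u_0)$ are independent. Dropping the $\delta_u$ and using (\ref{dens}), we get
\[E(a)\le e^{Cr}\exp\Big(-(b-1)\sum_{k<r}F_k(t_k)\Big).\]

For a lower bound, we impose three conditions.
\begin{enumerate}[1)]
\item Every step on the line of $u_0$ lies in $[\theta,\theta+1]$. This has probability at least $e^{-Cr}$.
\item Every side subtree satisfies $|M_k^u|\le Cr$. Each does so with probability at least $1/2$ under $\bP_{k,t_k}$.
\item Every $\delta_u$ lies in $(0,1/a]$. Given 1) and 2), this places the step of $u$ in a subinterval of $[-Cr,Cr]$ of length $1/a$, which has probability at least $a^{-1}e^{-Cr^2}$.
\end{enumerate}
Then $u_0$ is the leader and $\tilde M_r\ge0$. For large $a$ we have $-m_r\ge y_1$, so $\Upsilon_r\ge A$. The terms containing $\delta_u$ in (\ref{split}) add up to at most $C$. Combining the two bounds with (\ref{phi}), we obtain
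\[-\log E(a)=(b-1)\sum_{k=0}^{r-1}b^k\varphi(t_k)+O(\log^3a).\]

With $c_b':=\frac{b-1}{b(b+1)}$, we have
\[t_k=c_b'ab^{-2k}\big(1+O(b^{-k}+b^{-2(r-k)})\big).\]
As $\varphi$ is concave, non-decreasing and vanishes at $0$, it satisfies $|\varphi(st)-\varphi(t)|\le|s-1|\varphi(t)$ for $s,t>0$. By (\ref{phi}), replacing $t_k$ by $c_b'ab^{-2k}$ changes the sum by $O(r\log a+a^{3/4}b^{-r/2})$. Extending it to all $k\in\Z$ adds $O(\log a+a^{3/4}b^{-r/2})$. Thus $-\log E(a)=\Theta(\log a)\sqrt a+O(\log^3a)$, where
\begin{equation}\label{theta}
\Theta(x):=(b-1)e^{-x/2}\sum_{k\in\Z}b^k\varphi\big(c_b'e^xb^{-2k}\big).
\end{equation}
By (\ref{phi}) the series converges locally uniformly, so $\Theta$ is continuous and positive. A shift of the index shows that it has period $2\log b$. In particular $e^{-a}=o(E(a))$, and Lemma \ref{trunc} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
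Let $x^*$ be the interior vertex at which $h$ is largest. We use the following consequence of the results of Biskup and Louidor \cite[Theorem 2.1 and Section 1]{bl}. As $n\to\infty$, $h_{x^*}\to\infty$ in probability, $x^*/n$ converges in law to a point of the open unit square, and $(h_{x^*}-h_{x^*+z})_{z\in\Z^2}$ converges in finite-dimensional distributions to a non-negative field $(\mathcal C_z)_{z\in\Z^2}$. The law of $\mathcal C$ is their cluster law.

\begin{proof}[Proof of Theorem \ref{th3}]
On the interior vertices, $(\mathsf Qh)_x=\frac14\sum_{y\sim x}(h_x-h_y)$ and $\mathsf Q_{xx}=1$. The event $\Gamma_n>a$ means that some interior value exceeds by more than $a$ both $0$ and all the other interior values. So (\ref{shift}) gives
\begin{equation}\label{gff}
e^{a^2/2}\,\bP(\Gamma_n>a)=\E\Big[\prod_{y\sim x^*}e^{-a(h_{x^*}-h_y)/4};\,h_{x^*}>0\Big]\le1.
\end{equation}
Let $B$ be the event that $h_{x^*}>0$ and that no neighbour of $x^*$ is on the boundary.

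On $B$, condition on $x^*$ and on the field away from the four neighbours of $x^*$. These neighbours are pairwise non-adjacent. By the Markov property, the four variables $h_{x^*}-h_y$ are then independent, with densities
\[f_{\mu_y}(t):=\frac{\phi_1(t-\mu_y)}{\int_{-\infty}^{\mu_y}\phi_1},\quad t\ge0,\qquad\text{where }\mu_y:=\frac14\sum_{z\sim y}(h_{x^*}-h_z)\ge0.\]
The denominator is at least $1/2$. Hence $f_\mu$ is bounded and Lipschitz, uniformly in $\mu\ge0$, and
\[\int_0^\infty e^{-at/4}f_\mu(t)\dd t=\frac4af_\mu(0)+O(a^{-2})\]
uniformly in $\mu\ge0$. The contribution of $B$ to (\ref{gff}) is therefore $C_na^{-4}+O(a^{-5})$, where
\[C_n:=256\,\E\Big[\prod_{y\sim x^*}f_{\mu_y}(0);B\Big].\]
We have $C_n>0$ for $n\ge4$. The function $\mu\mapsto f_\mu(0)$ is bounded, continuous and positive on $[0,\infty)$. So $C_n$ converges to
\begin{equation}\label{cinf}
C_\infty:=256\,\E\Big[\prod_{y\sim0}f_{\bar{\mathcal C}_y}(0)\Big]\in(0,\infty),\qquad\bar{\mathcal C}_y:=\frac14\sum_{z\sim y}\mathcal C_z.
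\end{equation}
In particular $\inf_{n\ge4}C_n>0$. This gives the lower bound $ca^{-4}$ for large $a$, uniformly in $n$. It extends to all $a\ge1$, since (\ref{gff}) is non-increasing in $a$.

If $x^*$ has a neighbour on the boundary, the product in (\ref{gff}) is at most $e^{-ah_{x^*}/4}$. The contribution of $B^c$ is thus at most $e^{-a/4}+\bP(\max h\le1)$, and it remains to show that $\bP(\max h\le1)\le e^{-cn}$.

Let $I:=\{(i,1):0<i<n\}$. At each visit to $I$, simple random walk is killed at the next step with probability at least $1/4$. The covariance matrix of $(h_x)_{x\in I}$ thus has non-negative entries and row sums at most $4$, so its norm is at most $4$. The function $G:=(\sum_{x\in I}(h_x-1)_+^2)^{1/2}$ is $1$-Lipschitz. Since each $h_x$ has variance at least $1$,
\[\E G\ge|I|^{-1/2}\sum_{x\in I}\E(h_x-1)_+\ge c\sqrt n.\]
By Gaussian concentration, $\bP(\max h\le1)\le\bP(G=0)\le e^{-(\E G)^2/8}\le e^{-cn}$.
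\end{proof}

\end{document}
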